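\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage{enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage{tikz}

\numberwithin{equation}{section}
\numberwithin{figure}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator{\tr}{tr}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ba}{\mathbf{a}}

\begin{document}

\title[Spectral Determination is coNP-complete]{Spectral Determination of Cubic Planar Graphs is coNP-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05C50, 68Q17}
\keywords{Cospectral graph; degree-similar graph; cubic graph; characteristic polynomial; computational complexity}

\begin{abstract}
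A graph is determined by its spectrum if every graph with the same adjacency eigenvalues is isomorphic to it.
We prove that deciding this property is coNP-complete for connected cubic planar graphs.
The same holds for determination by degree-similarity, by the Laplacian spectrum, and by the generalized spectrum.
We also prove that counting cospectral mates is \#P-hard, and that recognizing the characteristic polynomials of graphs is NP-complete.
The proof recovers labelled closed walks from the spectrum, and uses a rigidity lemma to identify an entire cospectral class with the solution set of an exact cover problem.
\end{abstract}

\maketitle

\section{Introduction}

Graphs in this paper are finite and simple, unless they are called multigraphs.
We write $A(G)$ for the adjacency matrix of a graph $G$, $D(G)$ for its degree matrix, and
\[
\phi(G)=\phi(G,\lambda)=\det(\lambda I-A(G)).
\]
A \emph{cospectral mate} of $G$ is a graph $H\not\cong G$ with $\phi(H)=\phi(G)$, and $G$ is \emph{determined by its spectrum} if it has no cospectral mate.
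Graphs $G$ and $H$ are \emph{degree-similar} \cite{GS} if one invertible matrix conjugates $A(G)$ to $A(H)$ and $D(G)$ to $D(H)$.
Determination by degree-similarity is defined in the same way as determination by the spectrum.
So is determination by the Laplacian or signless Laplacian spectrum, by the $\mu$-polynomial $\det(\lambda I-A+\mu D)$ of \cite{WLLX}, or by the generalized spectrum, which consists of the spectra of a graph and its complement.

The central question of the subject, and the title of the survey by van Dam and Haemers \cite{vDH}, is which graphs are determined by their spectrum.
Almost no tree is \cite{Schwenk}, and switching produces many other cospectral pairs \cite{GM}.
In the other direction, Koval and Kwan \cite{KK} constructed exponentially many graphs determined by their spectrum.
For the generalized spectrum, Wang \cite{Wang} found an arithmetic sufficient condition, and Xiang \cite{Xiang} recently proved that almost all graphs are determined.

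For degree-similarity, the question has been approached one class at a time.
Godsil and Sun \cite{GS} deduced from a theorem of McKay \cite{McKay} that every tree is determined.
Fan, Xing, Zhang, and Wang \cite{FXZW} treated several families of unicyclic graphs, and Zhang and Fan \cite{ZF} then settled the whole unicyclic class.
One may hope that results of this kind will eventually add up to a characterization.

There is a precedent for this hope: the graphs identified by color refinement have been characterized, and they can be recognized in polynomial time \cite{AKRV,KSS}.
For spectra, there are algorithms that find the generalized cospectral mates of many graphs \cite{WW}, and it is known that the spectrum can characterize an NP-hard graph property \cite{EH}.
We are not aware, however, of an earlier hardness result for spectral determination itself.
The obstacle is that a reduction must control \emph{every} graph with a prescribed spectrum, and not only the mates that arise from a known construction.

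\begin{problem}\label{prob}
Can the graphs determined by their spectrum, or by degree-similarity, be recognized efficiently?
Does every such graph at least have a short certificate of this fact?
\end{problem}

Our main result shows that both answers are negative unless $\mathrm{NP}=\mathrm{coNP}$.

\begin{theorem}\label{thm:main}
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=2.2em]
\item It is coNP-complete to decide whether a connected cubic planar graph is determined by its spectrum.
The same holds for determination by degree-similarity, the $\mu$-polynomial, the generalized spectrum, the Laplacian spectrum, or the signless Laplacian spectrum.
\item It is \#P-hard to count the cospectral mates of such a graph up to isomorphism.
\item It is NP-complete to decide whether a monic integer polynomial, given by the list of its coefficients, is the characteristic polynomial of a graph.
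\end{enumerate}
\end{theorem}

In (1), the input graph is compared with all graphs.
The degree cannot be lowered, since regular graphs of degree at most two are determined by their spectrum \cite{vDH}.
Parts (1) and (2) follow from a complete description of certain cospectral classes.
Given nonempty subsets $F_1,\dots,F_r$ of a finite set $\Omega$, an \emph{exact cover} is a set of indices $p$ for which the sets $F_p$ partition $\Omega$.

\begin{theorem}\label{thm:cover}
Given a finite set $\Omega$ with $|\Omega|\ge2$ and nonempty subsets $F_1,\dots,F_r$, one can construct in polynomial time a connected cubic planar graph of treewidth at most $11$ whose cospectral mates, up to isomorphism, are in bijection with the exact covers.
\end{theorem}

For instance, taking $k$ copies of $\Omega$ gives a connected cubic planar graph with exactly $k$ cospectral mates.
These are worst-case results.
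They do not decide Haemers' conjecture that almost all graphs are determined by their spectrum, and we make no attempt to keep the degree of the polynomial time bound small.

The proof has two parts.
First, we encode an edge-labelled cubic multigraph as a cubic graph, writing each label as the length of a long chain.
We show that every cospectral graph is again such an encoding, with the same numbers of short labelled closed walks.
Second, we design a labelled multigraph for which these numbers determine everything except a choice of exact cover.

Several ingredients have earlier sources.
As in \cite{KK}, we restrict the possible mates by the classification of graphs with least eigenvalue $-2$ \cite{CGSS}.
Lemma~\ref{lem:det} is a discrete form of the scattering determinant of Kottos and Smilansky \cite{KS}, and is close to Bartholdi's formula \cite{Bartholdi}.
The idea of reading a graph from the lengths of its closed walks is due to Gutkin and Smilansky \cite{GuS}, who worked with metric graphs having rationally independent edge lengths.
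Here the lengths are polynomially bounded integers, and their repetitions create the mates.

Section~\ref{sec:walks} contains the reconstruction of labelled walks.
In Section~\ref{sec:mates}, we build the graphs associated with a set system, prove a rigidity lemma for them, and deduce Theorems~\ref{thm:cover} and~\ref{thm:main}.

\section{Walk reconstruction for cubic graphs}\label{sec:walks}

A \emph{skeleton} is a connected cubic multigraph, possibly with loops.
Each edge has two opposite \emph{darts} $d$ and $\bar d$.
A \emph{closed walk} $w$ of length $|w|=k\ge1$ is a sequence of darts $(d_1,\dots,d_k)$ in which the head of $d_i$ is the tail of $d_{i+1}$, with indices modulo $k$.
Thus, a closed walk has a starting point and a direction.
A \emph{backtrack} is an index $i$ with $d_{i+1}=\bar d_i$, and $b(w)$ is the number of backtracks.
For a function $\ell$ on the edges, $\ell(w)$ is the sum of its values along $w$.

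We use two operations.
Given a skeleton $K$ and $\ell:E(K)\to\Z_{\ge0}$, replace each edge $e=vv'$ by the \emph{chain}
\[
v - c_1 = c_1' - c_2 = c_2' - \cdots - c_{\ell(e)} = c_{\ell(e)}' - v',
\]
where $-$ denotes a single edge and $=$ denotes a double edge.
If $\ell(e)=0$, the edge is unchanged.
The resulting cubic multigraph is denoted by $M(K,\ell)$.
Next, for a loopless cubic multigraph $M$, let $T(M)$ be the line graph of its subdivision.
Equivalently, $T(M)$ is obtained by replacing every vertex of $M$ by a triangle.

\begin{lemma}\label{lem:trunc}
Let $M$ be a loopless cubic multigraph on $n$ vertices.
Then $T(M)$ is a cubic graph that determines $M$ up to isomorphism, and
\begin{equation}\label{eq:trunc}
\phi(T(M),\lambda)=\lambda^{n/2}(\lambda+2)^{n/2}\phi(M,\lambda^2-\lambda-3).
\end{equation}
Every connected cubic graph with more than $28$ vertices and least eigenvalue at least $-2$ has the form $T(M)$.
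\end{lemma}

\begin{proof}
The subdivision of $M$ is simple and triangle-free.
Hence the triangles of $T(M)$ correspond to the vertices of $M$, and contracting them returns $M$.
The vertex-edge incidence matrix $N$ of $M$ satisfies $NN^\top=A(M)+3I$.
The usual relation between a line graph and the signless Laplacian of its root gives
\[
\phi(T(M),\lambda)=(\lambda+2)^{n/2}
\det\begin{pmatrix}(\lambda-1)I&-N\\-N^\top&\lambda I\end{pmatrix},
\]
and \eqref{eq:trunc} follows by taking a Schur complement.

A connected regular graph with least eigenvalue at least $-2$ is a line graph, is a cocktail party graph, or has at most $28$ vertices; see \cite{CGSS} and \cite[Section 3.12]{BCN}.
Cocktail party graphs have even degree.
If the line graph of a connected graph is cubic, then the two ends of every edge have degree sum $5$.
The root graph is therefore $K_{1,4}$, whose line graph has four vertices, or the subdivision of a loopless cubic multigraph.
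\end{proof}

Put $u=\lambda^{-1}$; we work in the field $\Q((u))$.
The equations
\begin{equation}\label{eq:gz}
g=u(1+2\zeta),\qquad \zeta=ug(2+\zeta)
\end{equation}
have a unique solution in $\Z[[u]]$, with $g=u+\cdots$ and $\zeta=2u^2+\cdots$.
They imply
\begin{equation}\label{eq:gz2}
g^2(2+\zeta)=\zeta(1+2\zeta),\qquad \lambda^2=5+2\zeta+2/\zeta.
\end{equation}
Let $B$ be the vertex-dart incidence matrix of $K$, in which $B_{vd}=1$ if $v$ is the tail of $d$.

\begin{lemma}\label{lem:det}
There are nonzero polynomials $p_\ell$ and rational functions $\alpha_\ell,\beta_\ell$ in $\lambda$ such that, for every skeleton $K$ and every $\ell:E(K)\to\Z_{\ge0}$,
\begin{equation}\label{eq:schur}
\phi(M(K,\ell))=\det(\lambda I-B\Sigma B^\top)\prod_e p_{\ell(e)},
\qquad
\Sigma=\bigoplus_e\begin{pmatrix}\beta_{\ell(e)}&\alpha_{\ell(e)}\\ \alpha_{\ell(e)}&\beta_{\ell(e)}\end{pmatrix},
\end{equation}
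where the block of $e$ is indexed by its two darts.
Moreover,
\begin{equation}\label{eq:det}
\phi(M(K,\ell))=(\lambda-3g)^{|V(K)|}(1-g^2)^{-|E(K)|}(2/\zeta)^{\sum_e\ell(e)}\,Z(K,\ell),
\end{equation}
where, with the sum taken over all closed walks of $K$,
\begin{equation}\label{eq:log}
-\log Z(K,\ell)=\sum_w\frac{u^{|w|}}{|w|}(-\zeta)^{b(w)}(1+\zeta)^{|w|-b(w)}\zeta^{\ell(w)}.
\end{equation}
\end{lemma}

\begin{proof}
Consider one chain with $\ell$ double edges, and put $y=g\zeta^\ell$.
Let $p_\ell$ be the characteristic polynomial of its interior.
Then $p_0=1$, $p_1=\lambda^2-4$, and $p_{\ell+1}=(\lambda^2-5)p_\ell-4p_{\ell-1}$.
By \eqref{eq:gz2}, the characteristic roots of this recurrence are $2/\zeta$ and $2\zeta$, and
\begin{equation}\label{eq:p}
p_\ell=(2/\zeta)^\ell\,\frac{1-y^2}{1-g^2}.
\end{equation}

Eliminate the interiors of all chains by a Schur complement.
This gives the first equality of \eqref{eq:schur}, with one block of $\Sigma$ for each chain.
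For $\ell\ge1$, this block maps $(f(v),f(v'))$ to $(f(c_1),f(c_\ell'))$ whenever $f$ satisfies the $\lambda$-eigenvalue equation on the interior; here the two ends of a loop are treated as distinct.
By \eqref{eq:gz}, one such function is
\[
f(v)=1,\quad f(c_i)=g\zeta^{i-1},\quad f(c_i')=\zeta^i,\quad f(v')=y,
\]
and its mirror image is another.
Writing $R=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, we find that the block is
\[
(gI+g^{-1}yR)(I+yR)^{-1}.
\]
For $\ell=0$ this equals $R$, which is the correct block for an unchanged edge.
This proves \eqref{eq:schur}.

Let $Y$ be the direct sum of the matrices $yR$ over all edges.
Then $\Sigma=gI+(g^{-1}-g)Y(I+Y)^{-1}$ and $BB^\top=3I$.
By \eqref{eq:gz} and \eqref{eq:gz2},
\[
\theta:=\frac{g^{-1}-g}{\lambda-3g}=\frac{1+\zeta}{1+2\zeta}.
\]
The identity $\det(I-XX')=\det(I-X'X)$ now gives
\[
\det(\lambda I-B\Sigma B^\top)=(\lambda-3g)^{|V(K)|}\frac{\det(I-S)}{\det(I+Y)},
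\qquad S=(\theta B^\top B-I)Y.
\]
The denominator cancels the factors $1-y^2$ in \eqref{eq:p}, so \eqref{eq:det} holds with $Z=\det(I-S)$.

Finally, let $d$ be a dart of $e$.
The entry $S_{d'd}$ vanishes unless the tail of $d'$ is the head of $d$.
In that case it equals $-u\zeta\cdot\zeta^{\ell(e)}$ if $d'=\bar d$, and $u(1+\zeta)\zeta^{\ell(e)}$ otherwise.
Expanding $-\log\det(I-S)=\sum_{k\ge1}\tr(S^k)/k$ proves \eqref{eq:log}.
\end{proof}

\subsection{The reconstruction of labelled walks}

A \emph{labelled skeleton} is a loopless skeleton whose edges carry labels from a set identified with $\{1,\dots,q\}$.
Labels may be repeated.
For a label $a$, put
\[
\delta(a)=32\sum_{i=1}^{30}a^i(30q^{30}+1)^{i-1}.
\]
If $\ba$ is a multiset of $k\le30$ labels, then $\delta(\ba)=\sum_{a\in\ba}\delta(a)$ determines the first $30$ power sums of $\ba$.
By Newton's identities, $k$ and $\delta(\ba)$ therefore determine $\ba$.

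For a labelled skeleton $K$, write $\delta(e)$ for the value of $\delta$ at the label of $e$, and define
\[
\sigma=\sum_e\delta(e),\qquad L=30(\sigma+1),\qquad G(K)=T(M(K,L+\delta)).
\]
Then $G(K)$ is a connected cubic graph, computable in time polynomial in $q$ and $|E(K)|$.
For $|\ba|\le30$, let $W_K(b;\ba)$ be the number of closed walks of $K$ with $b$ backtracks and label multiset $\ba$.

The next proposition describes the cospectral mates of $G(K_1)$ when $K_1=K_2=K_3$.
The general form is needed only for Theorem~\ref{thm:main}(3).

\begin{proposition}\label{prop:walks}
Let $K_1,K_2,K_3$ be labelled skeletons with the same multiset of labels.
Suppose that a graph $H$ satisfies
\begin{equation}\label{eq:three}
\phi(H)\,\phi(G(K_3))=\phi(G(K_1))\,\phi(G(K_2)).
\end{equation}
Then $H\cong G(K)$ for a labelled skeleton $K$ with that same multiset of labels, and
\[
W_K=W_{K_1}+W_{K_2}-W_{K_3}.
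\]
\end{proposition}

\begin{proof}
The numbers $\sigma$ and $L$ are the same for all three skeletons.
Put $M_i=M(K_i,L+\delta)$.

\textbf{Step 1: the graph $H$ comes from a skeleton.}
The graphs $G(K_i)$ are connected cubic line graphs of the same order $n>28$.
By \eqref{eq:three}, $H$ has $n$ eigenvalues, all in $[-2,3]$, the eigenvalue $3$ is simple, and the sum of their squares is $3n$.
Its largest eigenvalue thus equals its average degree, so $H$ is cubic and connected.
By Lemma~\ref{lem:trunc}, $H\cong T(M)$ for a connected loopless cubic multigraph $M$ with
$\phi(M)\phi(M_3)=\phi(M_1)\phi(M_2)$.

A triple edge would be a whole component, so $M$ has none.
Consequently, $\tr A(M)^2-3|V(M)|$ is four times the number of double edges, and this number is the same as in each $M_i$.
Double edges are vertex-disjoint, so exactly $|V(K_1)|$ vertices of $M$ lie on no double edge.
Since $M$ is connected, it follows that $M=M(K,\ell)$ for a skeleton $K$, possibly with loops, such that
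\begin{equation}\label{eq:total}
|E(K)|=|E(K_1)|,\qquad \sum_e\ell(e)=L\,|E(K)|+\sigma.
\end{equation}
The prefactors in \eqref{eq:det} cancel.
Writing $Z_i=Z(K_i,L+\delta)$, we obtain
\begin{equation}\label{eq:logs}
\log Z(K,\ell)=\log Z_1+\log Z_2-\log Z_3.
\end{equation}

\textbf{Step 2: all chains are long.}
The term of $w$ in \eqref{eq:log} has order
\[
o(w)=|w|+2b(w)+2\ell(w)
\]
in $u$, and its leading coefficient has sign $(-1)^{b(w)}$.
We claim that $b(w)$ is even whenever $o(w)$ is minimum.

If $b(w)\ge3$, then $w$ contains consecutive darts $d,\bar d$, and the closed walk $(d,\bar d)$ has smaller order.
If $b(w)=1$, then the edges of $w$ do not form a tree, because $w$ would backtrack at each leaf.
They therefore contain a cycle, possibly a loop or a pair of parallel edges.
Going once around it gives a closed walk of smaller order.
This proves the claim.

Hence the terms of minimum order cannot cancel, and $\log Z(K,\ell)$ has order $\min_w o(w)$.
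Each $K_i$ is loopless and $\delta\ge32$, so the right-hand side of \eqref{eq:logs} has order at least $4(L+32)+2$.
Applying this bound to the walk $(d,\bar d)$ on an edge $e$ of $K$ gives
\[
4\ell(e)+6\ge4(L+32)+2.
\]
Thus $\delta'(e):=\ell(e)-L$ is nonnegative, and \eqref{eq:total} gives $\delta'(e)\le\sigma$.

\textbf{Step 3: walks of different lengths separate.}
Define
\[
P_k(\zeta)=\sum_{|w|=k}(-\zeta)^{b(w)}(1+\zeta)^{k-b(w)}\zeta^{\delta'(w)},
\]
where $w$ runs over closed walks of $K$.
Define $P_{k,i}$ in the same way from $K_i$ and $\delta$, and put $R_k=P_k-P_{k,1}-P_{k,2}+P_{k,3}$.
This polynomial has degree at most $k(\sigma+1)$, and \eqref{eq:logs} says that
\[
\sum_{k\ge1}\frac1k(u\zeta^L)^kR_k(\zeta)=0.
\]
Suppose that the least $k$ with $R_k\ne0$ satisfies $k\le30$.
The corresponding term has order at most
\[
k(2L+1)+2k(\sigma+1)<(k+1)(2L+1),
\]
whereas every later term has order at least $(k+1)(2L+1)$.
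This is impossible, so $R_k=0$ for all $k\le30$.

\textbf{Step 4: the labels and walks are recovered.}
Since $P_{1,i}=0$, we have $P_1=0$, and hence $K$ has no loops.
Therefore
\[
P_2=2\zeta^2\sum_{e\in E(K)}\zeta^{2\delta'(e)}+(1+\zeta)^2Q(\zeta),
\]
where $Q$ has nonnegative coefficients and enumerates the closed walks of length two without backtracks.
Since $R_2=0$, we also have
\[
P_2=2\zeta^2\sum_{e\in E(K_1)}\zeta^{2\delta(e)}+(1+\zeta)^2Q^*(\zeta)
\]
for some $Q^*\in\Z[\zeta^{32}]$.

The second expression shows that every exponent of $P_2$ is congruent to $0$, $1$, or $2$ modulo $32$.
By the first expression, an exponent $m$ of $Q$ produces the exponents $m,m+1,m+2$ of $P_2$.
Hence $Q\in\Z[\zeta^{32}]$.
Comparing terms of odd degree gives $Q=Q^*$.
It follows that $\delta'$ and $\delta$ have the same multiset of values.
We may thus label $K$ so that $\delta'=\delta$, and then $H\cong G(K)$.

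Put $W=W_K-W_{K_1}-W_{K_2}+W_{K_3}$.
For $k\le30$,
\[
0=R_k=\sum_{|\ba|=k}\zeta^{\delta(\ba)}\sum_{b=0}^kW(b;\ba)(-\zeta)^b(1+\zeta)^{k-b}.
\]
The exponents $\delta(\ba)$ are distinct multiples of $32$ and the inner sums have degree at most $30$, so each inner sum vanishes.
The polynomials $\zeta^b(1+\zeta)^{k-b}$ are linearly independent, and we conclude that $W=0$.
\end{proof}

\subsection{An example for the reconstruction}

An \emph{angle} is an unordered pair of distinct darts with the same tail.
The following observation tells us how to read angles from $W_K$.

\begin{lemma}\label{lem:angles}
In a loopless multigraph, the closed walks of length two without backtracks are those around a pair of parallel edges.
The closed walks of length four with exactly two backtracks are of two kinds:
there are four for each angle, each using the two edges of the angle twice;
all others use one edge three times and a parallel edge once.
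\end{lemma}

\begin{proof}
The first assertion is immediate.
For the second, the backtracks occupy opposite or consecutive positions.
Up to a cyclic shift, the walk is accordingly $(d,\bar d,d',\bar d')$ with $d'\ne d$, or $(d,\bar d,d,d')$ with $d'\ne\bar d$.
\end{proof}

As an example, let $K_1$ be a connected simple cubic graph, and give its edges distinct labels.
By Proposition~\ref{prop:walks}, any graph cospectral with $G(K_1)$ has the form $G(K)$ with $W_K=W_{K_1}$.
By Lemma~\ref{lem:angles}, $K$ is simple, and two labels meet at a vertex of $K$ exactly when they do so in $K_1$.
The walks of length three show that the same triples of labels form triangles.

Three pairwise adjacent edges of a simple graph either form a triangle or meet at one vertex.
Hence the same triples of labels meet at vertices, and $K\cong K_1$ as labelled graphs.
We have shown that \emph{every connected cubic graph is a minor of a cubic graph, of polynomially bounded order, that is determined by its spectrum}.
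To obtain mates, we must repeat labels.

\section{Cospectral mates of cubic planar graphs}\label{sec:mates}

Fix a finite set $\Omega$ and an indexed family $(F_p)_{p\in P}$ of nonempty subsets, with $\sum_p|F_p|\ge2$.
We use four disjoint alphabets of labels, numbered $0,1,2,3$, and three further labels $\kappa_1,\kappa_2,\kappa_3$.

A \emph{gadget} has a \emph{word} $(a_0,a_1,a_2,a_3)$, with $a_i$ in alphabet $i$.
Its vertices are a \emph{root} $v_0$ and six pairs $U_i=\{v_i,v_i'\}$, $1\le i\le6$.
Its edges are as follows; see Fig.~\ref{fig:gadget}.
\begin{itemize}[leftmargin=2em]
\item The edges $v_0v_1$ and $v_0v_1'$ have label $a_0$.
\item For $i=1,2$, the edges $v_{2i}v_{2i+1}$ and $v_{2i}'v_{2i+1}'$ have label $a_i$.
\item The edge $v_6v_6'$ has label $a_3$.
\item For $i=1,2,3$, \emph{junction} $i$ consists of four edges with label $\kappa_i$ between $U_{2i-1}$ and $U_{2i}$.
It is either \emph{straight}, consisting of the double edges $v_{2i-1}v_{2i}$ and $v_{2i-1}'v_{2i}'$, or \emph{crossed}, forming a $K_{2,2}$.
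\end{itemize}

\begin{figure}[htbp]
\begin{center}
\begin{tikzpicture}[v/.style={circle,fill,inner sep=1.7pt}]
\node[v,label=left:$v_0$] (r) at (0,0) {};
\foreach \i in {1,...,6}{
  \node[v,label=above:$v_{\i}$] (a\i) at (1.7*\i,0.6) {};
  \node[v,label=below:$v_{\i}'$] (b\i) at (1.7*\i,-0.6) {};}
\draw (a1)--(r)--(b1) (a2)--(a3) (b2)--(b3) (a4)--(a5) (b4)--(b5) (a6)--(b6);
\draw (a1)--(a2)--(b1)--(b2)--(a1) (a5)--(a6)--(b5)--(b6)--(a5);
\draw (a3) to[bend left=22] (a4) (a3) to[bend right=22] (a4);
\draw (b3) to[bend left=22] (b4) (b3) to[bend right=22] (b4);
\node at (0.85,-1.5) {$a_0$}; \node at (2.55,-1.5) {$\kappa_1$};
\node at (4.25,-1.5) {$a_1$}; \node at (5.95,-1.5) {$\kappa_2$};
\node at (7.65,-1.5) {$a_2$}; \node at (9.35,-1.5) {$\kappa_3$};
\node at (10.6,0) {$a_3$};
\end{tikzpicture}
\end{center}
\caption{\small A gadget whose junctions are crossed, straight, and crossed}\label{fig:gadget}
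\end{figure}

Take the four alphabets to be disjoint copies of $\Omega$, $P$, $\Omega$, and $\{0,1\}$.
For each $p$, choose a permutation $\pi_p$ of $F_p$ with a single cycle.
For every triple $(p,\omega,\varepsilon)$ with $\omega\in F_p$ and $\varepsilon\in\{0,1\}$, take a gadget with word
\begin{equation}\label{eq:word}
(a_0,a_1,a_2,a_3)=(\pi_p^{\varepsilon}(\omega),\,p,\,\omega,\,\varepsilon).
\end{equation}
Number these gadgets $1,\dots,n$; note that $n\ge4$.
Add a cycle $z_1z_2\cdots z_n$ whose edge $z_jz_{j+1}$ has a new label $f_j$.
Join $z_j$ to the root of gadget $j$ by an edge with a new label $\rho_j$.

A \emph{state} is an array $s=(s_{j,i})$, where $s_{j,i}=1$ if junction $i$ of gadget $j$ is straight and $s_{j,i}=0$ if it is crossed.
Each state gives a labelled skeleton $K(s)$ on $14n$ vertices, and all these skeletons have the same multiset of labels.

For $x\in\{0,1\}^P$, define a state by
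\begin{equation}\label{eq:state}
s_{(p,\omega,0),2}=x_p,\qquad s_{(p,\omega,1),2}=1-x_p,\qquad s_{j,1}=s_{j,3}=1-s_{j,2}.
\end{equation}
Denote its skeleton by $K_x$, and put
\[
G_x=G(K_x),\qquad c_x(\omega)=\sum_{p:\,\omega\in F_p}x_p\quad(\omega\in\Omega).
\]
Thus $x$ represents an exact cover if and only if $c_x$ is identically $1$.

\begin{lemma}\label{lem:basic}
The graphs $G_x$ are pairwise non-isomorphic connected cubic planar graphs of treewidth at most $11$.
\end{lemma}

\begin{proof}
Draw a gadget starting from the edge $v_6v_6'$, and add $U_5,\dots,U_1,v_0$ in this order.
At each stage, place the new vertices in a face containing the preceding pair.
This can be done so that the new pair again lies on a common face; after a crossed junction, that face is bounded by its four edges.
The gadgets are attached to the cycle by bridges, so $K_x$ is planar.
Inserting chains and applying $T$ preserve planarity.

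The bags $\{v_0\}\cup U_1$ and $U_i\cup U_{i+1}$ show that each gadget, and hence $K_x$, has treewidth at most $3$.
Inserting chains preserves this bound.
Applying $T$ replaces each vertex in a bag by three vertices, giving bags of size at most $12$.

By Lemma~\ref{lem:trunc}, an isomorphism $G_x\cong G_{x'}$ induces an isomorphism between the multigraphs from which they were built.
This maps chains to chains of the same length, so it induces a label-preserving isomorphism $K_x\cong K_{x'}$.
Since $\rho_j$ occurs only once, gadget $j$ is mapped to gadget $j$.
The two states are therefore equal, and $x=x'$.
\end{proof}

\begin{lemma}\label{lem:factor}
There are nonzero rational functions $C$ and $C_\omega$ in $\lambda$, independent of $x$, such that
\[
\phi(G_x)=C\prod_{\omega\in\Omega}C_\omega^{\,c_x(\omega)}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:trunc} and \eqref{eq:schur}, it suffices to prove such a formula for the determinant of $X=\lambda I-B\Sigma B^\top$, formed from $K_x$.
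We use the familiar splitting for two-fold covers; see, for example, \cite{BL}.
Interchanging the primed and unprimed vertices of any one gadget preserves labels.
Hence $X$ preserves both the space of vectors constant on every pair $U_i$ of every gadget and its orthogonal complement.
On the first space, straight and crossed junctions act in the same way, so the restriction of $X$ does not depend on $x$.

On the second space, $X$ is a direct sum with one block for each gadget.
In the basis $v_i-v_i'$, $1\le i\le6$, this block is tridiagonal.
Its $i$th diagonal entry depends only on the labels at $v_i$.
The off-diagonal entry for label $a_1$ or $a_2$ depends only on that label.
The off-diagonal entry for junction $i$ is $-2\alpha_{L+\delta(\kappa_i)}$ if the junction is straight, and is zero if it is crossed.

By \eqref{eq:state}, there are two cases.
If $s_{j,2}=1$, the block splits along the index sets $\{1\}$, $\{2,3,4,5\}$, $\{6\}$.
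If $s_{j,2}=0$, it splits along $\{1,2,3\}$, $\{4,5,6\}$.
Its determinant is accordingly
\[
\Delta_0(a_0)\Delta_{12}(a_1,a_2)\Delta_3(a_3)
\qquad\text{or}\qquad
\Delta_{01}(a_0,a_1)\Delta_{23}(a_2,a_3),
\]
where each factor is a nonzero rational function depending only on the displayed labels.

By \eqref{eq:word} and \eqref{eq:state}, each pair $(a_0,a_1)$ that occurs belongs to two gadgets, one of each case.
The same holds for each pair $(a_1,a_2)$.
Thus the product of all factors $\Delta_0$, $\Delta_{01}$, and $\Delta_{12}$ is independent of $x$.

Let $m_\omega$ be the number of indices $p$ with $\omega\in F_p$.
Of the $m_\omega$ gadgets with $(a_2,a_3)=(\omega,0)$, exactly $c_x(\omega)$ have $s_{j,2}=1$.
For $(a_2,a_3)=(\omega,1)$, the number is $m_\omega-c_x(\omega)$.
The multiplicities of all factors $\Delta_{23}$ and $\Delta_3$ are therefore affine functions of $c_x$ with integer coefficients, which proves the lemma.
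\end{proof}

We now show that short closed walks force the entire structure of the skeleton, apart from its state.

\begin{lemma}\label{lem:rigid}
Let $K_1,K_2,K_3$ be the skeletons of three states.
If a labelled skeleton $K$ has the same multiset of labels and satisfies $W_K=W_{K_1}+W_{K_2}-W_{K_3}$, then $K\cong K(s)$ as labelled skeletons for some state $s$.
\end{lemma}

\begin{proof}
Consider any family of closed walks of length at most $30$, specified by label multisets and numbers of backtracks.
If it has the same size in every $K(s)$, then it has that size in $K$.
We use this observation throughout.

Give the labels $f_j$ \emph{level} $-1$, the labels $\rho_j$ level $0$, the labels in alphabet $i$ level $2i+1$, and the label $\kappa_i$ level $2i$.
The \emph{type} of a vertex is the multiset of levels of its three edges.
In every $K(s)$, there are $n$ vertices of each of the types $(-1,-1,0)$ and $(0,1,1)$, and $2n$ vertices of each of the types
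\[
(1,2,2),\quad(2,2,3),\quad(3,4,4),\quad(4,4,5),\quad(5,6,6),\quad(6,6,7).
\]

\textbf{Step 1: the vertex types.}
Let $\nu(i,i')$ be the number of angles with levels $i$ and $i'$.
By Lemma~\ref{lem:angles}, $\nu(i,i')$ is the same in $K$ as in $K(s)$ when $i\ne i'$.
For $i\in\{0,1,3,5,7\}$, no two edges of level $i$ are parallel in $K(s)$, and hence none are parallel in $K$.
For these $i$, the number $\nu(i,i)$ is also preserved.
In particular, in $K$ we have $\nu(1,1)=n$, $\nu(i,i)=0$ for $i\in\{0,3,5,7\}$, and $\nu(i,i')=0$ for $|i-i'|\ge2$.

For $-1\le i\le6$, let $V_i$ be the set of vertices of $K$ incident with both levels $i$ and $i+1$.
These sets are disjoint, and $|V_i|=\nu(i,i+1)/2$.
Their sizes add up to $14n=|V(K)|$, so they partition $V(K)$.
For $i\ne1$, one of $i$ and $i+1$ belongs to $\{0,3,5,7\}$, so the vertices of $V_i$ have the type listed above.
The $n$ vertices of $V_0$ account for all angles counted by $\nu(1,1)$, so the vertices of $V_1$ have type $(1,2,2)$.

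\textbf{Step 2: the cycle.}
By Lemma~\ref{lem:angles}, the edge $\rho_j$ forms exactly two angles with edges of level $-1$, one with $f_{j-1}$ and one with $f_j$.
Hence one end of $\rho_j$ lies in $V_{-1}$ and is incident with these two edges.
Its other end, denoted by $r_j$, lies in $V_0$.
This recovers the labelled cycle, and $V_0=\{r_1,\dots,r_n\}$.

\textbf{Step 3: the layers.}
The following statements hold in $K$.
\begin{enumerate}[label=\textup{(R\arabic*)},leftmargin=3em]
\item No walk of length at most $13$ using only positive levels joins $r_j$ to $r_{j'}$ with $j\ne j'$.
\item No closed walk of odd length at most $11$ uses only the levels $1,\dots,6$.
\end{enumerate}
Indeed, a walk violating (R1) would give a closed walk of length at most $30$ containing $\rho_j$ and $\rho_{j'}$ but no edge of level $-1$.
No $K(s)$ has such a walk.
Statement (R2) holds because the edges of levels $1,\dots,6$ form a bipartite multigraph in every $K(s)$.

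We prove by induction on $i=1,\dots,6$ that every edge of level $i$ joins $V_{i-1}$ to $V_i$.
Its ends lie in $V_{i-1}\cup V_i$.
By the induction hypothesis, every vertex of $V_{i-1}$ has a path of length $i-1$ to $V_0$ through decreasing levels.
An edge of level $i$ inside $V_{i-1}$ would therefore give a walk of length $2i-1$ with both ends in $V_0$.
This contradicts (R1) if the ends are distinct and (R2) if they coincide.
The sets $V_{i-1}$ and $V_i$ are the tails of equally many darts of level $i$, so no such edge lies inside $V_i$ either.
This completes the induction.
Edges of level $7$ necessarily lie inside $V_6$.

\textbf{Step 4: the gadgets.}
Every vertex of $V_0\cup\dots\cup V_6$ has a path through decreasing levels to some $r_j$.
By (R1), the index $j$ is unique, and it is the same for both ends of any edge of positive level.
Thus the edges of positive level form $n$ components, one at each $r_j$.

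Counting darts from one layer to the next shows that each component has exactly two vertices in each of $V_1,\dots,V_6$.
Its edges of level $3$ or $5$ form a matching, and its edge of level $7$ joins its two vertices in $V_6$.
At each of the levels $2,4,6$, it has a $2$-regular bipartite multigraph on $2+2$ vertices, that is, a straight or crossed junction.

It remains to check the labels.
Every edge of the component at $r_j$ lies on a closed walk of length at most $16$ that contains $\rho_j$ and avoids level $-1$.
In $K(s)$, such a walk uses only $\rho_j$ and labels of gadget $j$.
That gadget has exactly one label at each positive level.
Hence the component at $r_j$ is a gadget with the prescribed word, and $K\cong K(s)$ for some $s$.
\end{proof}

\begin{proposition}\label{prop:class}
Let $x^1,x^2,x^3\in\{0,1\}^P$.
A graph $H$ satisfies
\[
\phi(H)\,\phi(G_{x^3})=\phi(G_{x^1})\,\phi(G_{x^2})
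\]
if and only if $H\cong G_x$ for some $x\in\{0,1\}^P$ with $c_x=c_{x^1}+c_{x^2}-c_{x^3}$.
\end{proposition}

\begin{proof}
Sufficiency follows from Lemma~\ref{lem:factor}.
Conversely, Proposition~\ref{prop:walks} and Lemma~\ref{lem:rigid} give $H\cong G(K(s))$ for a state $s$ with
\begin{equation}\label{eq:W}
W_{K(s)}=W_{K_{x^1}}+W_{K_{x^2}}-W_{K_{x^3}}.
\end{equation}
We count two families of closed walks of length six.
In a given gadget, let $J_i$ be the $2\times2$ biadjacency matrix of junction $i$.
Thus $J_i=2I$ if the junction is straight, and $J_i$ is the all-ones matrix if it is crossed.

First, let $a$ and $a'$ belong to alphabets $i-1$ and $i$, respectively.
A closed walk with labels $a,a,\kappa_i,\kappa_i,a',a'$ stays in one gadget, crosses junction $i$ twice, and makes an excursion of length two on each side.
It has exactly two backtracks if and only if both excursions return along the edge they left by.
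Allowing for the six starting points, a gadget with these labels contains $6\tr(J_i^2)$ such walks.
Therefore
\begin{equation}\label{eq:count1}
W_{K(s)}(2;a,a,\kappa_i,\kappa_i,a',a')=24\sum_j(1+s_{j,i}),
\end{equation}
where $j$ runs over the gadgets with $(a_{i-1},a_i)=(a,a')$.

Second, let $i\in\{1,2\}$.
A closed walk with labels $\kappa_i,\kappa_i,a_i,a_i,\kappa_{i+1},\kappa_{i+1}$ makes an excursion of length two into each of the junctions $i$ and $i+1$.
A gadget contains $6\tr(J_i^2J_{i+1}^2)$ such walks.
The trace is $32$ if both junctions are straight and $16$ otherwise.
Summing over all numbers of backtracks and all $a$ in alphabet $i$, we get
\begin{equation}\label{eq:count2}
\sum_{b,a}W_{K(s)}(b;\kappa_i,\kappa_i,a,a,\kappa_{i+1},\kappa_{i+1})=96\sum_{j=1}^n(1+s_{j,i}s_{j,i+1}).
\end{equation}

Every state of the form \eqref{eq:state} satisfies
\[
\sum_js_{j,i}=\frac n2\quad(i=1,2,3),\qquad \sum_js_{j,i}s_{j,i+1}=0\quad(i=1,2).
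\]
By \eqref{eq:W}, \eqref{eq:count1}, and \eqref{eq:count2}, so does our state $s$.
Hence $s_{j,1}=s_{j,3}=1-s_{j,2}$ for every $j$.

Write $\xi(j)=s_{j,2}$.
Applying \eqref{eq:W} and \eqref{eq:count1} with $i=2$ and $i=1$ gives, for $\omega\in F_p$,
\[
\xi(p,\omega,0)+\xi(p,\omega,1)=1,\qquad
\xi(p,\pi_p(\omega),0)+\xi(p,\omega,1)=1.
\]
Since $\pi_p$ has a single cycle, $\xi(p,\omega,0)$ has a value $x_p$ independent of $\omega$.
Thus $s$ is the state \eqref{eq:state} of this vector $x$, and $H\cong G_x$.
Finally, \eqref{eq:W} and \eqref{eq:count1} with $i=3$ and $(a,a')=(\omega,0)$ give
$c_x(\omega)=c_{x^1}(\omega)+c_{x^2}(\omega)-c_{x^3}(\omega)$.
\end{proof}

The two theorems of the introduction now follow by choosing the set system.

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Add the set $F_0=\Omega$ to the family, and let $x^0$ select only $F_0$.
The graph $G_{x^0}$ can be constructed in polynomial time, and it has the required structure by Lemma~\ref{lem:basic}.
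Apply Proposition~\ref{prop:class} with $x^1=x^2=x^3=x^0$.
The graphs cospectral with $G_{x^0}$ are, up to isomorphism, the graphs $G_x$ for which $c_x$ is identically $1$, and these are pairwise non-isomorphic by Lemma~\ref{lem:basic}.
Since all the sets are nonempty, such a vector $x$ either equals $x^0$ or represents an exact cover by $F_1,\dots,F_r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) Deciding whether an exact cover exists is NP-complete \cite{Karp}.
The graph of Theorem~\ref{thm:cover} is determined by its spectrum exactly when no exact cover exists, so the problem is coNP-hard.
It belongs to coNP because a cospectral mate certifies a negative answer.
Indeed, characteristic polynomials can be computed in polynomial time, a graph cospectral with a cubic graph is cubic, and isomorphism of cubic graphs can be tested in polynomial time \cite{Luks}.

Each of the adjacency, Laplacian, and signless Laplacian spectra determines whether a graph is cubic \cite{vDH}, and every invariant in the statement determines one of these spectra.
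For cubic graphs, $D=3I$ and the spectrum determines that of the complement.
Thus, if $G$ is cubic and $H$ is any graph, each of the listed relations holds between $G$ and $H$ if and only if they are cospectral.
All the problems in (1) therefore have the same answer on cubic inputs.

(2) The perfect matchings of a graph are the exact covers of its vertex set by its edges.
Counting them is \#P-complete \cite{Valiant}, so the assertion follows from Theorem~\ref{thm:cover}.

(3) The problem belongs to NP, with the graph as a certificate.
Given $\Omega$ and $F_1,\dots,F_r$, add three new elements $\omega_1,\omega_2,\omega_3$ and four new sets
\[
E_1=\Omega\cup\{\omega_1,\omega_3\},\quad E_2=\{\omega_2,\omega_3\},\quad
E_3=\{\omega_1,\omega_2\},\quad E_4=\{\omega_3\}.
\]
An exact cover of the enlarged system that omits $E_3$ would use both $E_1$ and $E_2$, which intersect.
Hence every exact cover uses $E_3$ and $E_4$, and neither $E_1$ nor $E_2$.
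The enlarged system therefore has an exact cover if and only if the original system does.

Let $x^1$ select $E_1$ and $E_2$, let $x^2=0$, and let $x^3$ select $E_4$.
Then $c_{x^1}+c_{x^2}-c_{x^3}$ is identically $1$.
By Proposition~\ref{prop:class}, the rational function
\[
\phi(G_{x^1})\,\phi(G_{x^2})/\phi(G_{x^3})
\]
is the characteristic polynomial of a graph if and only if an exact cover exists.
Carry out the division in polynomial time.
If the remainder is zero, output the quotient, which is a monic integer polynomial.
Otherwise output $\lambda-1$, which is not the characteristic polynomial of any graph.
This reduction proves NP-hardness.
\end{proof}

\end{document}
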